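\documentclass{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[boxruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\declaretheorem[within=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=remark]{remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\col}[1]{\|#1\|_{\mathrm{col}}}
\newcommand{\mx}[1]{\|#1\|_{\max}}
\newcommand{\sm}[1]{\|#1\|_{\mathrm{sum}}}
\newcommand{\op}[1]{\|#1\|_{\mathrm{op}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\poly}{poly}

\title{Testing Sparsity over Unknown Bases in Euclidean Distance}
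\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Can a short linear sketch reveal whether $p$ vectors are $k$-sparse in a common unknown dictionary with $m$ atoms and the restricted isometry property? The tester of Barman, Bhattacharyya and Ghoshal certifies only a weak decomposition, with a dense error term in the coefficients. They asked whether one can certify Euclidean error $O(\eps)$ with sparsity $O(k)$, and they asked for lower bounds.

We answer the first question with no loss in the sparsity, the number of atoms or the isometry constant. For fixed $k$, $\eps$ and isometry constant, $O(\log(mp))$ linear queries per vector estimate the Euclidean distance to the property within $\eps$. The proof rests on a dimension-free extension theorem for maps that nearly preserve inner products. If the dictionary may grow by a factor $O(\eps^{-2}\log p)$ and the sparsity to $O(k/\eps^2)$, then $O(k\eps^{-2}\log p)$ queries suffice, with no isometry assumption.

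We also show that the exponent of $k$ in the second bound is optimal. Finally, using the recent solution of the unitary synthesis problem, we show that the first guarantee needs $\exp(\eps^{-\Omega(1)})$ queries, even for $k=6$.
\end{abstract}

\section{Introduction}

A \emph{property tester} sees a small amount of information about its input, and must separate inputs that have a property from inputs that are far from it \cite{GGR98}. The value of such a test depends on the meaning of ``far''. For real data the natural meaning is Euclidean: an accepted data set should acquire the property when each point is moved a short distance.

We work in the linear query model of Barman, Bhattacharyya and Ghoshal \cite{BBG18}. The input is a matrix $Y\in\R^{d\times p}$ with columns $y_1,\dots,y_p$. The tester draws a random matrix $M\in\R^{q\times d}$, independently of $Y$, and decides from $MY$. Its \emph{query complexity} is $q$.

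The property of interest is sparsity over an unknown design matrix. Let $\Sp_k^m$ be the set of unit vectors in $\R^m$ with at most $k$ nonzero entries, where $k\le m$. A matrix $A$ is \emph{$(\rho,k)$-RIP} if $1-\rho\le\|Ax\|\le1+\rho$ for all $x\in\Sp_k^m$. Write $\col{Y}=\max_i\|y_i\|$, and define
\[
\cP_d=\{AX:\ A\in\R^{d\times m}\text{ is $(\rho,k)$-RIP},\ x_1,\dots,x_p\in\Sp_k^m\},
\qquad
\dist(Y)=\inf_{Y'\in\cP_d}\col{Y-Y'}.
\]
We call the columns of $A$ \emph{atoms}, and $x_i$ the \emph{code} of $y_i$.

The unknown design theorem of \cite{BBG18} takes $\rho=\eps$, with $(k/m)^{1/8}<\eps<1/100$ and $k\ge10\log(1/\eps)$. It gives a tester with $O(\eps^{-2}\log(p/\delta))$ queries and error probability $\delta$ that accepts $\cP_d$, and rejects $Y$ unless
\begin{equation}\label{eq:bbg}
Y=A(X+Z)+W,\qquad \|x_i\|_0=O(k/\eps^4),\quad\|z_i\|_\infty\le\eps^2,\quad\|w_i\|=O(\eps^{1/4}),
\end{equation}
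for some $(\eps,k)$-RIP matrix $A$ with unit columns. The term $Z$ makes this condition weak. Suppose that one such $A$ contains an orthonormal basis, as happens when $d=m$. A vector of norm at most $2$ has at most $4\eps^{-4}$ coefficients above $\eps^2$ in that basis. So \emph{every} $Y$ with $\col Y\le2$ satisfies \eqref{eq:bbg}.

The first open question of \cite{BBG18} is whether acceptance can imply $Y=AX+W$ with $O(k)$-sparse codes and $\col W=O(\eps)$. The second asks for lower bounds. We address both, in two settings.
\begin{enumerate}
\item[(a)] In the \emph{proper} setting, an accepted input must be close to $\cP_d$ itself.
\item[(b)] In the \emph{relaxed} setting, it must be close to a product $AX$ with somewhat more atoms and larger sparsity.
\end{enumerate}

\subsection{Our Results}

Our main theorem is a tolerant tester for the proper setting.

\begin{restatable}[Proper Testing]{theorem}{thmproper}\label{thm:proper}
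Fix $\eps,\rho,\delta\in(0,1)$, $\beta\in[0,1]$ and positive integers $d,k,m,p$. There is a tester with query complexity
\[
\exp\big(O(\eps^{-1}\sqrt{k/\rho})\big)\cdot\log(2mp/\delta)
\]
and the following guarantees for every $Y\in\R^{d\times p}$.
\begin{itemize}
\item \textbf{Completeness}: If $\dist(Y)\le\beta$, it accepts with probability at least $1-\delta$.
\item \textbf{Soundness}: If $\dist(Y)>\beta+\eps$, it rejects with probability at least $1-\delta$.
\end{itemize}
\end{restatable}

Taking $\beta=0$ and $\rho=\eps$ answers the first question. Compared with \eqref{eq:bbg}, the term $Z$ disappears, the sparsity falls from $O(k/\eps^4)$ to $k$, and the error falls from $O(\eps^{1/4})$ to $\eps$. The conditions relating $k,m,\eps$ are also gone. (If unit atoms are wanted, normalizing gives a $(3\rho,k)$-RIP matrix for $\rho\le1/3$.) For fixed $k,\eps$ and $p\ge m$, the query complexity is still $O(\log(p/\delta))$.

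In the relaxed setting the dependence on $k$ becomes linear.

\begin{restatable}[Relaxed Testing]{theorem}{thmrelaxed}\label{thm:relaxed}
Fix $\eps,\delta\in(0,1)$ and positive integers $d,k,m,p$. There is a tester with query complexity $O(k\eps^{-2}\log(2p/\delta))$ and the following guarantees.
\begin{itemize}
\item \textbf{Completeness}: If $\col{Y-AX}\le\eps$, where $A\in\R^{d\times m}$, $\col A\le2$ and all $x_i\in\Sp_k^m$, it accepts with probability at least $1-\delta$.
\item \textbf{Soundness}: It rejects with probability at least $1-\delta$ unless $\col{Y-AX}\le9\eps$ for some $A$ with $O(m\eps^{-2}\log(2+p/m))$ unit columns and some $X$ with $\|x_i\|_0=O(k/\eps^2)$ and $\|x_i\|_1\le24\sqrt k$ for all $i$.
\end{itemize}
\end{restatable}

The query bound, sparsity and error have the same form as those that \cite{BBG18} obtain when the design matrix is \emph{known}.

Both testers use more queries than the one behind \eqref{eq:bbg}, whose bound does not depend on $k$. An increase is unavoidable once $Z$ is removed.

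\begin{theorem}[Dependence on the Sparsity]\label{thm:lbk}
For every $\alpha\in(0,1)$ there is $\eps>0$ such that the following holds for infinitely many $k$, with $p=k^4$ and some $d=m$ satisfying $\Omega_\alpha(k^2)\le m\le k^2$. Suppose that a tester, with probability at least $2/3$,
\begin{itemize}
\item accepts each $Y=AX$ with $A$ orthogonal and all $x_i\in\Sp_k^m$, and
\item rejects each $Y$ such that $\col{Y-AX}>\eps$ whenever $A$ has $k^3$ columns and all $\|x_i\|_0\le k^{3/2}$.
\end{itemize}
Then its query complexity exceeds $k^{1-\alpha}$.
\end{theorem}

So the exponent of $k$ in Theorem~\ref{thm:relaxed} is optimal. Moreover, the soundness requested in \cite{BBG18} cannot be achieved with $O(\eps^{-2}\log p)$ queries. The next theorem shows that the exponential in Theorem~\ref{thm:proper} is also necessary.

\begin{theorem}[Dependence on the Accuracy]\label{thm:lbe}
Let $k=6$ and $\rho=1/100$. There is $c>0$ such that, for a sequence of $\eps$ tending to $0$ and suitable $d,m,p\le e^{1/\eps}$, every tester with the guarantees of Theorem~\ref{thm:proper} for $\beta=0$ and $\delta=1/3$ has query complexity at least $\exp(\eps^{-c})$.
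\end{theorem}

For these parameters the complexity of proper testing therefore lies between $\exp(\eps^{-c})$ and $\exp(O(\eps^{-1}))$. In particular, it is not polynomial in $k$, $1/\eps$ and $\log(dmp)$.

\begin{remark}[Scope]
Our results concern query complexity. Unlike the testers of \cite{BBG18}, ours solve a nonconvex problem on the sketch, and we do not claim polynomial running time. Theorem~\ref{thm:lbe} uses the main theorem of the recent preprint \cite{OAI26}, stated below as Theorem~\ref{thm:synth}. The other three theorems do not use it.
\end{remark}

\subsection{Related Work}

We know of no later improvement of \eqref{eq:bbg}, and of no earlier lower bound for this problem. The closest results come from the following areas.

\paragraph{Sketching for Matrix Factorization.}
Sketches with $O(m/\eps^2)$ rows preserve the Frobenius cost of all rank-$m$ projections \cite{CEMMP15}. Dexter, Drineas, Woodruff and Yasuda \cite{DDWY23} develop sketches for sparse dictionary learning, whose dimension also grows at least linearly with the number of atoms. Such bounds give no saving when $m\ge d$. For clustering, which is close to the case $k=1$, Makarychev, Makarychev and Razenshteyn \cite{MMR19} obtain logarithmic dimension, using Kirszbraun's theorem to lift centers. Theorem~\ref{thm:proper} follows their plan of lifting a solution by an extension theorem.

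\paragraph{Dictionary Learning.}
Bhaskara and Tai \cite{BT19} give approximation algorithms with more atoms and larger sparsity, for Frobenius error and with full access to the input. The guarantee of Theorem~\ref{thm:relaxed} is of their type. Convex relaxations of the set of sparse factorizations appear in \cite{BMP08,HM16}. Schnass and Teixeira \cite{ST18} use random projections to speed up a particular learning algorithm.

\paragraph{Extension of Near-Isometries.}
Mahabadi, Makarychev, Makarychev and Razenshteyn \cite{MMMR18} extend a map of distortion $1+\eta$ to \emph{one} new point with loss $O(\sqrt\eta)$, by a minimax argument. For maps from subsets of the line to the line, they extend to all points with the optimal loss $\Theta(1/\log^2(1/\eta))$. Our Theorem~\ref{thm:ext} has the latter rate for any number of new points, in any dimension. It concerns additive error, so it does not settle their question on multiplicative distortion.

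\paragraph{Lower Bounds.}
Theorem~\ref{thm:lbk} combines two familiar tools: moment matching, as used for sketches of matrix norms (see \cite{Yan26} and its references), and counting sign patterns \cite{AFR85}. For Theorem~\ref{thm:lbe}, the link to unitary synthesis was suggested by the state distinguishing game of Lombardi, Ma and Wright \cite{LMW24}. Recording the history of a circuit in local constraints goes back to Feynman and Kitaev \cite{KSV02}.

\subsection{Discussion}

Both testers check whether the sketch itself has a sparse factorization $MY\approx BX$. The difficulty is that $X$ is chosen after $M$, and there are too many choices for a union bound.

In the proper setting we keep $X$ and lift $B$ to $\R^d$. Since $M$ nearly preserves the Gram matrix of $Y$, this is a semidefinite completion problem. An obstruction to it may be very sensitive to small changes in the Gram matrix. We use Chebyshev polynomials to replace it by one whose sensitivity is independent of the dimension.

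In the relaxed setting we show that $Y$ is close to the convex hull of the sparse factorizations. A separating hyperplane depends only on $Y$, so it is fixed before $M$ is drawn. We then round a point of the hull by sampling atoms.

For Theorem~\ref{thm:lbe} we build an input whose factorizations are the executions of a programmable linear circuit. The input shows the two ends of the circuit and hides the program. By unitary synthesis, a shallow circuit can apply any contraction. Testing then amounts to deciding whether one set of vectors lies near the span of another, which needs a long sketch.

\subsection{Future Work}

\noindent\textbf{Intermediate guarantees}: Theorem~\ref{thm:lbe} uses exact sparsity, unit codes and $\eps\ll\rho$. Do $\poly(k/\eps)\log(mp)$ queries suffice if we keep $m$ atoms but allow sparsity $O(k)$?

\smallskip\noindent\textbf{Running time}: How close to Theorem~\ref{thm:relaxed} can a polynomial time tester come?

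\section{Preliminaries}

For a matrix, $\mx\cdot$ is the largest absolute entry, $\sm\cdot$ is the sum of the absolute entries, and $\op\cdot$ is the operator norm. A \emph{contraction} has operator norm at most $1$. We write $\ip ST=\tr(S^\top T)$. A \emph{gaussian sketch} with $q$ rows has independent $N(0,1/q)$ entries. The gaussian width of a set $T$ is $\omega(T)=\E\sup_{v\in T}\ip gv$, for a standard gaussian vector $g$. The letters $c,C$ denote positive absolute constants.

\begin{lemma}[See \cite{Ver18}]\label{lem:gauss}
Let $M$ be a gaussian sketch with $q$ rows.
\begin{enumerate}
\item[(i)] For fixed $u,v$ and $t\in(0,1)$, we have $|\ip{Mu}{Mv}-\ip uv|\le t\|u\|\|v\|$ with probability at least $1-4e^{-ct^2q}$.
\item[(ii)] For a fixed subset $T$ of the unit ball, $\sup_{v\in T}\|Mv\|\le2+\omega(T)/\sqrt q$ with probability at least $1-e^{-q/2}$.
\item[(iii)] For $r\le n$, the singular values of an $n\times r$ standard gaussian matrix are within $\sqrt r+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$.
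\end{enumerate}
\end{lemma}

\begin{lemma}[Vector Bernstein inequality \cite{Pin94}]\label{lem:bern}
Let $\zeta_j$ be independent random vectors with $\|\zeta_j\|\le b$ and $\sum_j\E\|\zeta_j\|^2\le\sigma^2$. Then $\|\sum_j(\zeta_j-\E\zeta_j)\|>t$ with probability at most $2\exp(-ct^2/(\sigma^2+bt))$.
\end{lemma}

\begin{lemma}[Approximate Carath\'eodory theorem; see \cite{Ver18}]\label{lem:maurey}
Every point in the convex hull of vectors of norm at most $R$ is within $R/\sqrt K$ of an average of $K$ of them.
\end{lemma}

The remaining three results are needed only for the lower bounds.

\begin{lemma}[\cite{War68,PR93}]\label{lem:warren}
A list of $Q$ real polynomials of degree at most $2$ in $v\le Q$ variables takes at most $(CQ/v)^v$ sign patterns in $\{-,0,+\}^Q$.
\end{lemma}

\begin{lemma}[{\L}ojasiewicz inequality \cite{BCR98}]\label{lem:loj}
Let $F,H\ge0$ be continuous semialgebraic functions on a compact semialgebraic set, with $H=0$ wherever $F=0$. Then $H\le LF^\kappa$ for some $L>0$ and $\kappa\in(0,1]$.
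\end{lemma}

\begin{theorem}[Unitary synthesis \cite{OAI26}]\label{thm:synth}
For each $n$ there is a quantum oracle circuit with $\poly(n)$ qubits, gates from $\{H,T,T^\dagger,\mathrm{CNOT}\}$ and oracle calls $|x,b\rangle\mapsto|x,b\oplus f(x)\rangle$, with the following property. For every $n$-qubit unitary there is a Boolean function $f$ for which the channel of the circuit is within $1/2$ of the channel of the unitary in diamond norm. Here the workspace starts at zero, all but $n$ qubits are discarded at the end, and the norm carries no factor $1/2$.
\end{theorem}

To prove a lower bound, it is enough to give two input distributions that must be accepted and rejected, respectively, with probability $1-o(1)$, and whose sketches are $o(1)$ apart in total variation for every fixed $M$. We may assume that $M$ has orthonormal rows.

\section{Analysis for the Proper setting}

\thmproper*

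The analysis uses one fact, proved in Section~\ref{sec:transfer}: the distance to the property is stable under entrywise changes to the Gram matrix. The distance of each matrix is measured in its own dimension. Fix a large constant $C_0$ and put
\[
\eta=\exp\big(-C_0\,\eps^{-1}\sqrt{k/\rho}\big).
\]

\begin{lemma}\label{lem:transfer}
Let $U\in\R^{d'\times p}$ and $V\in\R^{d\times p}$ satisfy $\mx{U^\top U-V^\top V}\le\eta$. If $\col V\le10$ and $d\ge\eta^{-1}\log(2mp)$, then $\dist(V)\le\dist(U)+\eps/2$.
\end{lemma}

\begin{algorithm}[H]
Set $q=\lceil C\eta^{-2}\log(2mp/\delta)\rceil$\;
If $d\le q$, let $M=I$; otherwise let $M$ be a gaussian sketch with $q$ rows\;
Accept iff $\dist(MY)\le\beta+\eps/2$\;
\caption{SparseTest-Proper}
\end{algorithm}

\smallskip
The case $d\le q$ is immediate, so assume $d>q$. By Lemma~\ref{lem:gauss}(i), with probability at least $1-\delta$,
\[
|\ip{My_i}{My_l}-\ip{y_i}{y_l}|\le\tfrac{\eta}{100}\|y_i\|\|y_l\|\qquad\text{for all }i,l.
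\]
Assume this event. If $\col Y\le9$, Lemma~\ref{lem:transfer} applies to $Y$ and $MY$ in both orders, and gives
\begin{equation}\label{eq:both}
|\dist(MY)-\dist(Y)|\le\eps/2 .
\end{equation}

\subsection{Completeness}
If $\dist(Y)\le\beta$, then $\col Y\le3$, and the tester accepts by \eqref{eq:both}.

\subsection{Soundness}
Let $\dist(Y)>\beta+\eps$. If $\col Y\le9$, the tester rejects by \eqref{eq:both}. Otherwise $\col{MY}>8$, so $\dist(MY)>6$ and it rejects again. \qed

\section{Proof of Lemma \ref{lem:transfer}}\label{sec:transfer}

The main step is the following extension theorem. We regard $\R^d$ as a subspace of $\R^d\oplus\R^m$.

\begin{theorem}[Extension]\label{thm:ext}
Let $\eta>0$ be arbitrary, and let $U\in\R^{d'\times p}$ and $V\in\R^{d\times p}$ satisfy $\mx{U^\top U-V^\top V}\le\eta$. Let $B\in\R^{d'\times m}$ have $\col B\le2$. For every odd $n\ge3$ there is a matrix $A$ with $m$ columns in $\R^d\oplus\R^m$ such that
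\[
\max\big\{\mx{V^\top A-U^\top B},\ \mx{A^\top A-B^\top B}\big\}\le\frac{4\pi^2}{n^2}+9^n\eta .
\]
\end{theorem}

For small $\eta$, the best $n$ gives error $O(1/\log^2(1/\eta))$, whatever the values of $d,d',m,p$. We first deduce the lemma.

\begin{proof}[Proof of Lemma~\ref{lem:transfer}]
We may assume that $\cP_{d'}$ is nonempty. It is compact, so some $BX\in\cP_{d'}$ attains $\dist(U)$. Put $\theta=\eps^2/100$ and $\gamma=\rho\theta/(4k)$. We use throughout that $\|x\|_1\le\sqrt k$ for $x\in\Sp_k^m$.

\smallskip\noindent\textbf{Lifting the dictionary}: Take an odd $n=O(\eps^{-1}\sqrt{k/\rho})$ with $4\pi^2/n^2\le\gamma/2$. For large $C_0$ we have $9^n\eta\le\gamma/2$. Theorem~\ref{thm:ext} gives a matrix $A_1$ with both errors at most $\gamma$. Expanding squares, for all $x\in\Sp_k^m$ and all $i$,
\[
\big|\|A_1x\|^2-\|Bx\|^2\big|\le k\gamma,\qquad
\|v_i-A_1x_i\|^2\le\|u_i-Bx_i\|^2+4k\gamma .
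\]

\noindent\textbf{Restoring the isometry constant}: Define $A_2x=(\sqrt{1-\theta}\,A_1x,\sqrt\theta\,x)\in\R^d\oplus\R^{2m}$. For $x\in\Sp_k^m$ we have $\|A_2x\|^2=(1-\theta)\|A_1x\|^2+\theta$. Since $|(1\pm\rho)^2-1|\ge\rho$ and $\rho\theta=4k\gamma$,
\[
(1-\rho)^2+3k\gamma\le\|A_2x\|^2\le(1+\rho)^2-3k\gamma .
\]
Also $\|A_2x-A_1x\|\le3\theta+\sqrt\theta\le2\sqrt\theta$.

\smallskip\noindent\textbf{Returning to dimension $d$}: Let $\Gamma\in\R^{d\times2m}$ be a gaussian sketch, and let $\Phi(w,w')=w+\Gamma w'$. This map fixes every $v_i$. For two fixed vectors of norm at most $10$, it changes the inner product by more than $\gamma$ with probability at most $Ce^{-c\gamma^2d}$. This follows from Lemma~\ref{lem:gauss}(i), because the two cross terms are gaussians of variance $O(1/d)$. For large $C_0$ we have $d\ge C\gamma^{-2}\log(2mp)$. So some $\Phi$ preserves, within $\gamma$, all inner products among the columns of $V$ and $A_2$.

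Let $A=\Phi A_2$. Then $\big|\|Ax\|^2-\|A_2x\|^2\big|\le k\gamma$ on $\Sp_k^m$, so $A$ is $(\rho,k)$-RIP. Moreover $\|v_i-Ax_i\|^2\le\|v_i-A_2x_i\|^2+3k\gamma$. Since $4k\gamma\le\theta$, the three steps give
\[
\|v_i-Ax_i\|\le\dist(U)+4\sqrt\theta\le\dist(U)+\eps/2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}

Put $\kappa=\pi^2/n^2$ and $\gamma=4\kappa+9^n\eta$.

\smallskip\noindent\textbf{A polynomial}: Since $n$ is odd, there is a polynomial $r$ with
\[
r(\sin^2\phi)=\frac{\sin n\phi}{n\sin\phi},
\]
namely $r(\lambda)=\pm T_n(\sqrt\lambda)/(n\sqrt\lambda)$, where $T_n$ is the Chebyshev polynomial. As $r(0)=1$, both
\[
f=\frac{1-r}{\lambda}\qquad\text{and}\qquad g=2f-\lambda f^2=\frac{1-r^2}{\lambda}
\]
are polynomials. The absolute coefficients of $T_n$ sum to at most $3^n$, by its recurrence. So those of $g$ sum to at most $9^n$. We claim that
\begin{equation}\label{eq:poly}
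g(\lambda)\ge\frac1{\lambda+\kappa}\qquad(0\le\lambda\le1).
\end{equation}
By continuity we may assume $\lambda r(\lambda)\ne0$. Then \eqref{eq:poly} is equivalent to $1/(\lambda r^2)-1/\lambda\ge1/\kappa$. With $\lambda=\sin^2\phi$, the classical cosecant identity shows that the left side equals
\[
\frac{n^2}{\sin^2n\phi}-\frac1{\sin^2\phi}=\sum_{j=1}^{n-1}\frac1{\sin^2(\phi+j\pi/n)} .
\]
Two of the $n$ points $\phi+j\pi/n$, $0\le j<n$, are within $\pi/n$ of a multiple of $\pi$. One of them has $j\ne0$, and contributes at least $n^2/\pi^2$. This proves \eqref{eq:poly}.

\smallskip\noindent\textbf{Separation}: The pairs $(Q,H)=(V^\top A,A^\top A)$ are exactly those for which
$\left(\begin{smallmatrix}V^\top V&Q\\Q^\top&H\end{smallmatrix}\right)$
is positive semidefinite. They form a closed convex set. Suppose that the theorem fails. Then there are $S\in\R^{p\times m}$ and a symmetric $R\in\R^{m\times m}$, with $2\sm S+\sm R\le1$, such that
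\begin{equation}\label{eq:sep}
\tr(ARA^\top)-2\ip{VS}{A}>\tr(BRB^\top)-2\ip{US}{B}+\gamma\qquad\text{for all }A.
\end{equation}
Any positive semidefinite matrix can be added to $H$, so $R\succeq0$.

Let $D$ be diagonal with $D_{jj}=\sum_l|R_{jl}|+\sum_i|S_{ij}|$. Indices with $D_{jj}=0$ do not occur in \eqref{eq:sep}, and we delete them. Then $\tr D\le1$, and the absolute row sums of $D^{-1}R$ and $D^{-1}S^\top$ are at most $1$. In particular, $\widetilde R=D^{-1/2}RD^{-1/2}$ has its spectrum in $[0,1]$.

\smallskip\noindent\textbf{A matrix that violates \eqref{eq:sep}}: Take
\[
A=VS\,D^{-1/2}f(\widetilde R)D^{-1/2},\qquad E=D^{-1/2}g(\widetilde R)D^{-1/2}.
\]
Since $g=2f-\lambda f^2$, the left side of \eqref{eq:sep} equals $-\ip{V^\top V}{SES^\top}$. Writing $g=\sum_sg_s\lambda^s$, we have
\[
SES^\top=\sum_sg_s\,S(D^{-1}R)^sD^{-1}S^\top .
\]
Multiplying on the right by a matrix with absolute row sums at most $1$ does not increase $\sm\cdot$. Hence $\sm{SES^\top}\le9^n$. By \eqref{eq:poly}, $E\succeq(R+\kappa D)^{-1}$. Therefore
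\begin{align*}
-\ip{V^\top V}{SES^\top}
&\le-\ip{U^\top U}{SES^\top}+9^n\eta\\
&\le-\tr\big(US(R+\kappa D)^{-1}S^\top U^\top\big)+9^n\eta\\
&\le\tr\big(B(R+\kappa D)B^\top\big)-2\ip{US}{B}+9^n\eta,
\end{align*}
where the last step completes the square. Since $\tr(BDB^\top)\le4$, this contradicts \eqref{eq:sep}. \qed

\section{Analysis for the Relaxed setting}

\thmrelaxed*

\begin{algorithm}[H]
Set $q=\lceil Ck\eps^{-2}\log(2p/\delta)\rceil$ and draw a gaussian sketch $M$ with $q$ rows\;
Accept iff $\col{MY-BX}\le2\eps$ for some $B\in\R^{q\times m}$ with $\col B\le4$ and some $x_1,\dots,x_p\in\Sp_k^m$\;
\caption{SparseTest-Relaxed}
\end{algorithm}

\subsection{Completeness}
The codes use at most $pk$ atoms, and we may set the others to zero. Apply Lemma~\ref{lem:gauss}(ii) to each used atom and each residual $y_i-Ax_i$. With probability at least $1-p(k+1)e^{-q/2}\ge1-\delta$, the sketch at most doubles all their norms. Then $B=MA$ makes the tester accept.

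\subsection{Soundness}
Let $\cK$ be the convex hull of the products $AX$ with $A\in\R^{d\times m}$, $\col A\le12$ and all $x_i\in\Sp_k^m$. It is compact. Soundness follows from the next two lemmas. We write $x_i(j)$ for the $j$th entry of $x_i$.

\begin{lemma}
If $\col{Y-\bar Y}>7\eps$ for all $\bar Y\in\cK$, the tester rejects with probability at least $1-\delta$.
\end{lemma}
\begin{proof}
If some $\|y_i\|>12\sqrt k$, then $\|My_i\|>6\sqrt k\ge4\sqrt k+2\eps$ with probability at least $1-\delta$, and the tester rejects. So assume $\col Y\le12\sqrt k$. Separating $Y$ from $\cK$ gives a matrix $\Lambda$, with columns satisfying $\sum_i\|\lambda_i\|=1$, such that
\begin{equation}\label{eq:sep2}
\ip\Lambda Y>12\sum_{j=1}^m\Big\|\sum_ix_i(j)\lambda_i\Big\|+7\eps\qquad\text{for all }x_1,\dots,x_p\in\Sp_k^m .
\end{equation}
The matrix $\Lambda$ does not depend on $M$. Put $\tau=\sqrt{2\ln(2p)/q}\le\eps/(24\sqrt k)$. Let $T$ be the intersection of the unit ball with $\tau^{-1}\conv\{\pm\lambda_i/\|\lambda_i\|:\lambda_i\ne0\}$. Then $\omega(T)\le\tau^{-1}\sqrt{2\ln(2p)}=\sqrt q$. By Lemma~\ref{lem:gauss}(i) and (ii), with probability at least $1-\delta$ we have both $\ip{M\Lambda}{MY}\ge\ip\Lambda Y-\eps/2$ and
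\[
\Big\|M\sum_it_i\lambda_i\Big\|\le3\max\Big\{\Big\|\sum_it_i\lambda_i\Big\|,\ \tau\sum_i|t_i|\|\lambda_i\|\Big\}\qquad\text{for all }t\in\R^p.
\]
In particular, $\|M\lambda_i\|\le3\|\lambda_i\|$. If the tester accepts on this event, with witness $(B,X)$, then
\begin{align*}
\ip\Lambda Y&\le\ip{M\Lambda}{BX}+6.5\eps
\le4\sum_j\Big\|M\sum_ix_i(j)\lambda_i\Big\|+6.5\eps\\
&\le12\sum_j\Big\|\sum_ix_i(j)\lambda_i\Big\|+12\tau\sqrt k+6.5\eps .
\end{align*}
This contradicts \eqref{eq:sep2}.
\end{proof}

\begin{lemma}
Every $\bar Y\in\cK$ satisfies $\col{\bar Y-AX}\le2\eps$ for some $A$ and $X$ obeying the bounds in the soundness condition of Theorem~\ref{thm:relaxed}.
\end{lemma}
\begin{proof}
Write $\bar Y=\E[AX]$ for a finitely supported distribution on the pairs defining $\cK$. Let $L=\lceil C\eps^{-2}\log(2+p/m)\rceil$. For each $(j,l)\in[m]\times[L]$, draw an independent pair $(A^{jl},X^{jl})$, and keep only its $j$th atom and the $j$th row of its codes. Put
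\[
\widehat y_i=\sum_{j,l}\frac{x_i^{jl}(j)}{L}\,a_j^{jl}.
\]
Then $\E\widehat y_i=\bar y_i$. The summands are independent and have norm at most $12/L$. Their second moments sum to at most $144/L$, because the codes are unit vectors. By Lemma~\ref{lem:bern}, $\|\widehat y_i-\bar y_i\|\le\eps$ except with probability $2e^{-c\eps^2L}$. The sum $\sum_{j,l}|x_i^{jl}(j)|/L$ has independent terms in $[0,1/L]$ and mean at most $\sqrt k$. By the Chernoff bound, it is at most $2\sqrt k$ except with probability $e^{-L/3}$.

Thus each column fails one of these two conditions with probability at most $m/p$. Fix an outcome in which at most $m$ columns fail. Give each failing column its own unit atom in the direction of $\bar y_i$; its coefficient is at most $12\sqrt k$. Normalize the sampled atoms. Each remaining $\widehat y_i$ now has a code of $\ell_1$ norm at most $24\sqrt k$. Lemma~\ref{lem:maurey} reduces its sparsity to $\lceil576k/\eps^2\rceil$, with further error $\eps$ and the same $\ell_1$ bound. There are at most $m(L+1)$ atoms.
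\end{proof}

\section{Proof of Theorem \ref{thm:lbk}}

Put $r=\lceil5/\alpha\rceil$ and $k=2rb$, where $b\to\infty$. Constants in this section may depend on $r$.

\smallskip\noindent\textbf{The two distributions}: Fix distinct positive numbers $t_1,\dots,t_r$ with sum $1$. The first $r$ power sums have a nonsingular Jacobian at this point. So for a small $\beta>0$, independent of $k$, there are $t'_j\ge t_j/2$ with
\[
\sum_j(t'_j)^s+(k-r)\Big(\frac\beta{k-r}\Big)^s=\sum_jt_j^s\qquad(1\le s\le r).
\]
Let $\xi$ and $\xi'$ be uniformly random signed permutations of the following unit vectors in $\R^k$:
\[
(\sqrt{t_1},\dots,\sqrt{t_r},0,\dots,0),\qquad
\Big(\sqrt{t'_1},\dots,\sqrt{t'_r},\sqrt{\tfrac\beta{k-r}},\dots,\sqrt{\tfrac\beta{k-r}}\Big).
\]
Their moments agree up to degree $2r+1$. Indeed, a monomial with an odd exponent has mean zero. The mean of any other monomial is a symmetric polynomial of degree at most $r$ in the squared entries.

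Let $d=m=k/2+bk$. Put $x=2^{-1/2}(u,\xi_1/\sqrt b,\dots,\xi_b/\sqrt b)$, where $u$ is uniform on the unit sphere of $\R^{k/2}$ and the $\xi_j$ are independent copies of $\xi$. Define $x'$ in the same way from $\xi'$. Let $X$ and $X'$ have $p=k^4$ independent columns with these laws, and let $O$ be a uniformly random orthogonal matrix. The inputs are $OX$ and $OX'$. Since $x\in\Sp_k^m$, the first must be accepted.

\smallskip\noindent\textbf{The second input is far}: Take $\eps^2=\beta/20$. The rejection condition is rotation invariant, so we may set $O=I$. Outside the first $k/2$ rows, $X'$ has $Q=bkp=\Theta(k^6)$ entries. Their signs are independent and uniform, and their squares are at least $\beta/(2bk)$. A matrix within $\eps$ of $X'$ in $\col\cdot$ therefore agrees with $90\%$ of these signs.

For products with $k^3$ atoms and sparsity $k^{3/2}$, there are at most $(k^3)^{k^{3/2}p}=2^{o(Q)}$ choices of supports. For each choice, the entries are quadratic in $O(k^{11/2})$ variables. By Lemma~\ref{lem:warren}, there are $2^{o(Q)}$ sign patterns in all. Each agrees with $90\%$ of the random signs with probability $e^{-\Omega(Q)}$. So $OX'$ must be rejected, with probability $1-o(1)$.

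\smallskip\noindent\textbf{The sketches are close}: Let $q\le k^{1-\alpha}$. The row space of $MO$ is uniformly random. It therefore suffices to compare $(G,GX)$ with $(G,GX')$, for a standard gaussian $G\in\R^{q\times m}$. Split $G=(G_0,G_1,\dots,G_b)$ according to the blocks of $x$. By Lemma~\ref{lem:gauss}(iii), we may condition on a $G_0$ whose least singular value is at least $\sqrt k/2$.

Let $G_0^+$ be the pseudoinverse, and identify the row space of $G_0$ with $\R^q$. Multiplying by $\sqrt2\,G_0^+$ turns the column $Gx$ into
\[
h+\sum_{j=1}^bw_j,\qquad w_j=G_0^+G_j\xi_j/\sqrt b .
\]
Here $h$ is the projection of $u$. Its density $f$ is proportional to $(1-\|h\|^2)_+^N$, where $N=(k/2-q-2)/2=\Theta(k)$.

Let $s=2r+2$. We claim that $\|\partial_w^sf\|_{L^1}=O(k^{s/2}\|w\|^s)$. By symmetry, take $w=e_1$. The derivative of $(1-\|h\|^2)_+^N$ is a sum of terms
\[
O(N^j)\,h_1^{2j-s}(1-\|h\|^2)_+^{N-j},\qquad s/2\le j\le s.
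\]
Lowering the exponent from $N$ to $N-1$ multiplies the normalizing integral by $1+q/(2N)=O(1)$. Under the density with exponent $N-j$, the variable $h_1$ is a coordinate of a random unit vector in dimension $k/2-2j$. So each term contributes $O(k^jk^{-(2j-s)/2})=O(k^{s/2})$, as claimed.

Now replace one $\xi_j$ by $\xi'_j$, and expand $f(\,\cdot-w_j)$ to order $s-1$ in $L^1$. The Taylor polynomials have the same mean, since the moments agree. For either law, $\E\|w_j\|^s=O\big((q/(kb))^{s/2}\big)$ after averaging over $G_j$. So this replacement costs $O((q/b)^{r+1})$ in total variation. All $pb$ replacements together cost $O(k^{5-\alpha(r+1)})=o(1)$. \qed

\section{Proof of Theorem \ref{thm:lbe}}

Let $D=2^n$ with $n$ large, and let $\nu=10^{-6}$. Consider pairs $U,V\in\R^{4D\times D}$. Call a pair \emph{linked} if $\op U\le1$ and $\col{V-UK/3}\le\nu$ for some contraction $K$. Call it \emph{unlinked} if every column of $V$ is at distance at least $1/30$ from the column span of $U$. We reduce from the following problem.

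\begin{lemma}\label{lem:span}
Distinguishing linked from unlinked pairs with probability $2/3$, given $(MU,MV)$, requires more than $D^{1/8}$ rows.
\end{lemma}

A \emph{network} consists of $N$ wires, each carrying a vector, and a sequence of $T$ layers acting linearly on them. A \emph{fixed layer} is a given orthogonal matrix with at most two nonzero entries in each row. A \emph{sign layer} multiplies each wire by a sign that we are free to choose.

\begin{lemma}\label{lem:network}
There are a network with $N=16N_0\le2^{\poly(n)}$ wires and $T\le\poly(n)$ layers, and a map $a:[N_0]\to[D]$, with the following property. Given a linked pair, start wire $z\le N_0$ at $u_{a(z)}$ and all other wires at $0$. Then for some choice of signs, every wire has norm at most $2$ at all times, and each wire $z\le N_0$ ends within $2\nu$ of $v_{a(z)}$.
\end{lemma}

These two lemmas are proved in Appendices~\ref{app:span} and~\ref{app:network}. We now turn the network into an input $Y$.

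\subsection{The instance}

Fix $h=10^6$, $\theta=10^{-4}$ and $\alpha=\sqrt{(1-\theta^2)/2}$. The $m$ coordinates are grouped into \emph{bundles} of size $h$, with standard basis vectors $e_{b,j}$ for each bundle $b$ and $j\in[h]$. The ambient space is $\R^d=\R^m\oplus\R^{4D}$. Put $\bar e_{b,j}=e_{b,j}-h^{-1}\sum_le_{b,l}$. The intended atoms are
\begin{equation}\label{eq:atoms}
a_{b,j}=\bar e_{b,j}+s_b,
\end{equation}
where $s_b\in\R^d$ is a short vector, the \emph{signal} of the bundle. The columns of $Y$ will impose linear constraints on the signals.

Each constraint involves three distinct bundles $b_1,b_2,b_3$, with three distinct indices $j_i,j'_i,j''_i$ in bundle $b_i$. The indices are arbitrary unless specified. Write
\[
t_i=\frac{e_{b_i,j_i}+e_{b_i,j'_i}}{\sqrt2},\quad
\bar t_i=\frac{\bar e_{b_i,j_i}+\bar e_{b_i,j'_i}}{\sqrt2},\quad
r_i=\frac{e_{b_i,j_i}-e_{b_i,j'_i}}{\sqrt2},\quad
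r'_i=\frac{e_{b_i,j''_i}-e_{b_i,j_i}}{\sqrt2}.
\]
A constraint has a \emph{main column} $y$, with intended code $\sum_ic_it_i$ for a unit vector $(c_1,c_2,c_3)$. There are two kinds.
\begin{itemize}
\item An \emph{equation} $\sum_ic_is_{b_i}=w$, with $w\in\R^{4D}$, has $y=\sum_ic_i\bar t_i+\sqrt2\,w$.
\item A \emph{switch} has $y=\alpha(\bar t_1+\bar t_2)$ and $(c_1,c_2,c_3)=(\alpha,\alpha,\pm\theta)$. It states that
\[
\alpha(s_{b_1}+s_{b_2})\pm\theta\big(s_{b_3}+\bar t_3/\sqrt2\big)=0
\]
for one of the two signs. The column $y$ does not depend on the sign.
\end{itemize}
In both cases, the atoms \eqref{eq:atoms} send the intended code to $y$ exactly when the constraint holds.

The matrix $Y$ has the following columns.
\begin{enumerate}
\item The \emph{balanced columns} $x/\|x\|$, for all nonzero $6$-sparse $x\in\{-35,\dots,35\}^m$ that sum to zero on every bundle.
\item The main column $y$ of each constraint.
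\item The \emph{companions} of each main column:
\[
\frac{y+\lambda(r_1+r_2+r_3)}{\sqrt{1+3\lambda^2}}\quad(\lambda\in[7]),\qquad
\frac{y+r_i}{\sqrt2}\quad(i\in[3]),\qquad
y+c_ir'_i\quad(i\in[3]).
\]
For a switch, we omit $y+c_3r'_3$.
\end{enumerate}

It remains to list the constraints. Equations are scaled to have unit coefficient vectors. There are three \emph{null} bundles, each with the equation $s_b=0$. They pad shorter equations, with coefficient zero. There is also a bundle for each wire $z$ and each time $0\le t\le T$, with signal $s_{t,z}$.
\begin{itemize}
\item \emph{Input.} We impose $s_{0,z}=\theta u_{a(z)}$ for $z\le N_0$, and $s_{0,z}=0$ otherwise.
\item \emph{Fixed layers.} Each row of the layer gives an equation with at most three terms.
\item \emph{Sign layers.} Let $b$ and $b'$ be the bundles of a wire before and after the layer. Split $[h]$ into $h/2$ pairs. For the $l$th pair, create a bundle $g_l$. Place a switch on $g_l$, a null bundle and $b$, in this order, using that pair as $(j_3,j'_3)$. Then impose
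\begin{equation}\label{eq:avg}
s_{b'}=\frac\alpha\theta\cdot\frac2h\sum_ls_{g_l}
\end{equation}
by a chain of equations, with new bundles holding the partial sums $\frac2h\sum_{l'\le l}s_{g_{l'}}$.
\item \emph{Output.} For each $z\le N_0$, create a bundle $o_z$ and impose $s_{T,z}+\nu s_{o_z}=\theta v_{a(z)}$.
\end{itemize}
We have $d,m,p\le2^{\poly(n)}$. Each column of $Y$ is a fixed vector plus a fixed multiple of a column of $U$ or $V$. So a sketch of $Y$ can be computed from a sketch of $(U,V)$ with the same number of rows.

\subsection{Completeness}

We show that a linked pair gives $Y\in\cP_d$. Choose signs by Lemma~\ref{lem:network}, and let $s_{t,z}$ be $\theta$ times the vector on wire $z$ at time $t$. Where a wire receives the sign $\sigma$, put $s_{g_l}=\sigma(\theta/\alpha)(s_b+\bar t_3/\sqrt2)$ in the $l$th switch. The $h/2$ vectors $\bar t_3$ sum to zero, so \eqref{eq:avg} reads $s_{b'}=\sigma s_b$, which holds. Define $s_{o_z}$ by the output equation.

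All constraints now hold, and every signal has norm at most $2\theta$. Hence $\|a_{b,j}-e_{b,j}\|\le2\cdot10^{-3}$, and $A$ is $(1/100,6)$-RIP. Each balanced column is its own code. Each main column has its intended code $x$. The code of a companion is given by the same formula as the companion, with $x$ in place of $y$. All these codes lie in $\Sp_6^m$.

\subsection{Soundness}

Suppose that $\col{Y-AX}\le\eps$, where $A$ is any $(1/100,6)$-RIP matrix and all $x_i\in\Sp_6^m$. The next lemma, proved in Appendix~\ref{app:rigid}, says that the codes are nearly the intended ones.

\begin{lemma}\label{lem:rigid}
There are absolute constants $C\ge1$ and $\kappa\in(0,1]$ such that the following holds for small $\eps$, with $\Delta=C\eps^\kappa$. There are signed standard basis vectors $e'_{b,j}$ for which:
\begin{enumerate}
\item[(i)] the code of $(e_{b,j}-e_{b,l})/\sqrt2$ is within $\Delta$ of $(e'_{b,j}-e'_{b,l})/\sqrt2$, for all $b$ and $j\ne l$;
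\item[(ii)] the code of each main column is within $\Delta$ of $\sum_ic_i(e'_{b_i,j_i}+e'_{b_i,j'_i})/\sqrt2$, for one of the two signs in the case of a switch.
\end{enumerate}
\end{lemma}

Let the pair be unlinked. Let $\Pi$ project onto the orthogonal complement of $\R^m\oplus\operatorname{span}(U)$, and put $\widehat s_b=\Pi Ae'_{b,1}$. Then $\|\widehat s_b\|\le2$. Since $\Pi$ annihilates the balanced columns, part (i) gives $\Pi Ae'_{b,j}=\widehat s_b+O(\Delta)$. By part (ii), each equation and each switch gives, respectively,
\[
\sum_ic_i\widehat s_{b_i}=\Pi w+O(\Delta),\qquad
\alpha(\widehat s_{b_1}+\widehat s_{b_2})\pm\theta\,\widehat s_{b_3}=O(\Delta).
\]
So the null and input bundles have $\widehat s_b=O(\Delta)$. In a sign layer, \eqref{eq:avg} gives $\widehat s_{b'}=\bar\sigma\widehat s_b+O(\Delta)$, where $\bar\sigma\in[-1,1]$ is an average of signs. Thus each layer acts on the vectors $\widehat s_{t,z}$ as a contraction, with error $O(\Delta)$ on each wire. It follows that
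\[
\Big(\frac1N\sum_z\|\widehat s_{T,z}\|^2\Big)^{1/2}=O(T\Delta).
\]
On the other hand, the output equations give $\|\widehat s_{T,z}\|\ge\theta/30-2\nu-O(\Delta)=\theta/75-O(\Delta)$ for $N/16$ of the wires. Hence $T\Delta=\Omega(1)$.

Now take $\eps=n^{-C_1}$, with $C_1$ so large that $T\Delta=o(1)$ and $d,m,p\le e^{1/\eps}$. Then every unlinked pair gives $\dist(Y)>\eps$. By Lemma~\ref{lem:span}, a tester needs more than $2^{n/8}=\exp(\Omega(\eps^{-1/C_1}))$ queries. \qed

\appendix

\section{Proof of Lemma \ref{lem:span}}\label{app:span}

Let $r=2\lceil D^{1/8}\rceil$. Take independent standard gaussian matrices $\Gamma_1,\Gamma_2\in\R^{4D\times D}$, $\Gamma_3\in\R^{4D\times r}$, $\Xi\in\R^{D\times D}$ and $\Xi'\in\R^{r\times D}$. Put
\[
U=\frac{\Gamma_1}{4\sqrt D},\qquad
V_j=\frac{\Gamma_j\Xi}{36D}+\frac{\nu\,\Gamma_3\Xi'}{4\sqrt{Dr}}\qquad(j=1,2).
\]
The following hold with probability $1-o(1)$, by Lemma~\ref{lem:gauss}(iii) and a union bound over the columns. Both $U$ and $K=\Xi/(3\sqrt D)$ are contractions, and every column of the second term has norm at most $\nu$. So $(U,V_1)$ is linked. Every column of $\Gamma_2\Xi/(36D)$ is at distance $(\sqrt3+o(1))/36$ from the span of $U$. So $(U,V_2)$ is unlinked.

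Let $M$ have $q\le D^{1/8}$ orthonormal rows. The matrices $G_j=M\Gamma_j$ are standard gaussian. Given all three, the columns of $MV_j$ are independent centered gaussians. Their covariance is a fixed multiple of
\[
W+\mu G_jG_j^\top,\qquad\text{where}\quad W=G_3G_3^\top,\quad\mu=\frac r{81\nu^2D}.
\]
It suffices to compare these two shifts of $W$, given $G_1$ and $G_2$.

The Wishart density $f$ of $W$ is proportional to $(\det W)^{(r-q-1)/2}e^{-\tr W/2}$ on positive definite matrices. Extended by zero, it is continuously differentiable. Since $\E W^{-1}=I/(r-q-1)$, for every symmetric $S$ we have
\[
\|\partial_Sf\|_{L^1}=\tfrac12\,\E\big|\ip S{(r-q-1)W^{-1}-I}\big|\le q\op S .
\]
Each entry of $G_1G_1^\top-G_2G_2^\top$ has mean zero and variance at most $4D$. So the total variation distance is at most
\[
q\mu\,\E\op{G_1G_1^\top-G_2G_2^\top}\le2q^2\mu\sqrt D=O(D^{-1/8}),
\]
which proves the lemma. \qed

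\section{Proof of Lemma \ref{lem:network}}\label{app:network}

A \emph{stage} applies $2\times2$ orthogonal gates to disjoint pairs of wires. Every permutation is a product of two stages. Call a $D\times D$ matrix \emph{cheap} if it is the top left block of a product of $\poly(n)$ stages on $2^{\poly(n)}$ wires. All polynomial bounds below are independent of the matrices involved. The stages may depend on $(U,V)$ until the last step.

\smallskip\noindent\textbf{Every contraction is within $2/3$ of a cheap matrix}: This step is a case of the continuity of Stinespring dilations \cite{KSW08}. A real contraction is the top left block of a $2D\times2D$ orthogonal matrix $O$. Apply Theorem~\ref{thm:synth} to $O$. Let $\mathsf C$ be the unitary of the circuit, with the output qubits moved first. Its Kraus operators are $E_e=(I\otimes\langle e|)\mathsf C(I\otimes|0\rangle)$.

Run the channel on a purification of a density matrix $\sigma$. The result is within trace norm $1/2$ of the ideal pure state, so its overlap with that state is at least $3/4$. That is,
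\[
\sum_e|\tr(\sigma O^\top E_e)|^2\ge3/4 .
\]
The vectors $(\tr(\sigma O^\top E_e))_e$ form a compact convex set. Let $\varphi$ be the unit vector in the direction of its point nearest to the origin. The contraction $E=(I\otimes\langle\varphi|)\mathsf C(I\otimes|0\rangle)$ then satisfies $\operatorname{Re}\tr(\sigma O^\top E)\ge\sqrt3/2$ for all $\sigma$. Hence $\op{E-O}^2\le2-\sqrt3<4/9$.

Regard the computational basis states as wires. Each gate or oracle call is a stage with complex gates. A unitary sending $\varphi$ to $|0\rangle$ takes one such stage for each qubit, by merging amplitudes in pairs. Separating real and imaginary parts turns a complex gate into a $4\times4$ orthogonal matrix, which takes $O(1)$ real stages. So the top left $D\times D$ block of $\operatorname{Re}E$ is cheap, and it is within $2/3$ of the given contraction.

\smallskip\noindent\textbf{Reducing the error}: Let $K$ witness that the pair is linked. Applying the first step to successive rescaled errors gives
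\[
K^\top=\sum_{j<J}(2/3)^jE_j+(2/3)^JK_J,
\]
with each $E_j$ cheap and $K_J$ a contraction. For a constant $J$, the matrix $K^\top/3$ is therefore within $\nu$ of a convex combination $E$ of the $E_j$ and $0$. Such a combination is cheap, by the linear combination construction of \cite{CW12}: split each input wire among disjoint copies of the circuits, with amplitudes equal to the square roots of the weights, run the copies in parallel, and undo the splitting. We obtain a cheap $E$ with $\col{V-UE^\top}\le2\nu$.

\smallskip\noindent\textbf{Keeping every wire short}: Let the circuit for $E$ have $N_0$ wires, a power of two. Start wire $i\le D$ at $\sqrt{N_0/D}\,u_i$ and the others at $0$. The squared norms sum to at most $N_0$ at all times.

We simulate this circuit on $16N_0$ wires. A wire carrying $s$ is stored as $\ell$ copies of $s/\sqrt\ell$, where $\ell$ is the least power of two with $\ell\ge\max\{1,\|s\|^2\}$. At the first and last times, we instead use $\ell=N_0/D$ for the first $D$ wires. This is also at least $\|s\|^2$, because $U$ and $UE^\top$ are contractions. At each time the multiplicities sum to at most $4N_0$.

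A Hadamard gate with an empty wire splits one copy into two, and its inverse merges two equal copies. To simulate a gate, split both inputs up to the largest of the four multiplicities of its inputs and outputs. Apply the gate copy by copy, and merge down to the output multiplicities. One original stage takes $O(\log N_0)$ stages and occupies at most $2(4N_0+4N_0)$ wires. Every copy has norm at most $1$ throughout. After a final permutation, the wires that started at $u_i$ end at the $i$th column of $UE^\top$. This defines the map $a$.

\smallskip\noindent\textbf{Fixing the layout}: A Bene\v{s} network \cite{Ben64} realizes any permutation of the $N$ wires by $O(\log N)$ stages of optional swaps on fixed pairs. So we may assume that the number of stages, and the pairs in each, depend only on $n$.

Each gate is a rotation followed by $\operatorname{diag}(1,\pm1)$. Its angle is within $\pi2^{-L}$ of a sum $\sum_{j=1}^L\pm\pi2^{-j}$. The rotation by $\pm\pi2^{-j}$ is the fixed rotation by $\pi2^{-j}$, conjugated by $\operatorname{diag}(1,\pm1)$. So each stage is approximated by $O(L)$ fixed layers and sign layers. A suitable $L=\poly(n)$ makes the accumulated error on every wire as small as any prescribed constant. Increasing the constant $J$ if necessary, the total output error is still at most $2\nu$. Within the layers for one gate, the squared norms of its two wires have a fixed sum, so both norms stay below $2$. \qed

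\section{Proof of Lemma \ref{lem:rigid}}\label{app:rigid}

By polarization, distinct atoms of $A$ have inner product at most $2\rho$ in absolute value. Since $(1-\rho)^2-47\cdot2\rho>1/25$, Gershgorin's theorem gives
\begin{equation}\label{eq:inj}
\|Ax\|\ge\|x\|/5\qquad\text{for every $48$-sparse }x.
\end{equation}
Fix a constraint. Its \emph{local} columns are its main column $y$, the companions of $y$, and the balanced columns supported on its three bundles. There are $O(1)$ of them. Call $y$ and the columns $(e_{b_i,j}-e_{b_i,1})/\sqrt2$, $j\ne1$, \emph{basic}. Every local column is a combination of at most seven basic ones. The coefficients are bounded and depend only on $(c_1,c_2,c_3)$ and the chosen indices. By \eqref{eq:inj}, the codes satisfy the same linear relations up to error $O(\eps)$.

First suppose that vectors in $\Sp_6^m$ satisfy these relations exactly. Then a linear map $f$ sends each local balanced column to its code. The sum of any two basic balanced columns is a multiple of a balanced column, and all codes are unit vectors. So $f$ is an isometry.

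\smallskip\noindent\textbf{One bundle}: Restrict $f$ to the $(h-1)$-dimensional space of sum-zero vectors on a bundle $b$. Each nonzero coordinate of this map is $x\mapsto\ip\phi x$, for a nonzero sum-zero vector $\phi\in\R^h$.

On any set of six indices, at most six of these vectors $\phi$ are nonconstant. Otherwise, the product of seven of the coordinates would be a nonzero polynomial of degree $7$ in the five free entries of a sum-zero vector on that set. It would be nonzero at a point of $\{0,\dots,7\}^5$. That gives a balanced column whose code has seven nonzero entries.

Call $\phi$ a \emph{spike} if it is a multiple of some $\bar e_{b,j}$. A spike is nonconstant on a random set of six indices with probability $6/h$. Any other $\phi$ has all its level sets of size at most $h-2$. So it is nonconstant with probability at least $1-\binom{h-2}6/\binom h6>11/h$. If there are $n_1$ spikes and $n_2$ other vectors, then
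\[
6n_1+11n_2\le6h,\qquad n_1+n_2\ge h-1,
\]
and so $n_2\le1$. If $n_1+n_2=h-1$, the vectors $\phi$ form an orthonormal basis. This is impossible, because no two spikes are orthogonal. Hence $n_1=h$ and $n_2=0$.

Let $w_j$ be the sum of the squared multipliers of the spikes at $j$. Isometry on $e_{b,j}-e_{b,l}$ gives $w_j+w_l=2$ for all $j\ne l$. So every $w_j=1$, and each index has exactly one spike, with multiplier $\pm1$. Thus $f(x)=\sum_jx(j)\,e'_{b,j}$, for signed standard basis vectors $e'_{b,j}$ on distinct coordinates.

Different bundles of the constraint use disjoint coordinates. Indeed, suppose $e'_{b,j}=\pm e'_{b',j'}$. Choose $l\ne j$ and $l'\ne j'$ with $e'_{b,l}\perp e'_{b',l'}$. The orthogonal vectors $e_{b,j}-e_{b,l}$ and $e_{b',j'}-e_{b',l'}$ would then have nonorthogonal images.

\smallskip\noindent\textbf{The main column}: Let $x$ be the code of $y$. The vector $f(r_1+r_2+r_3)$ has six nonzero entries. Each of these entries vanishes in $x+\lambda f(r_1+r_2+r_3)$ for at most one $\lambda$. So all six survive for some $\lambda\in[7]$. This sum is $6$-sparse, so $x$ is supported on the same six coordinates.

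The companions $(y+r_i)/\sqrt2$ have unit codes, so $x\perp f(r_i)$. Hence $x=\sum_ic'_i(e'_{b_i,j_i}+e'_{b_i,j'_i})/\sqrt2$, with $\sum_i(c'_i)^2=1$. The companion $y+c_ir'_i$ gives
\[
1=\|x+c_if(r'_i)\|^2=1+c_i^2-c_ic'_i .
\]
So $c'_i=c_i$ whenever this companion is present and $c_i\ne0$. For an equation, normalization forces the remaining $c'_i$ to vanish. For a switch, it forces $c'_3=\pm\theta$. Thus (i) and (ii) hold exactly for this constraint.

\smallskip\noindent\textbf{Approximate relations}: The local codes use $O(1)$ coordinates. After relabeling, the codes and the coefficient vector range over one of finitely many compact semialgebraic sets, independent of $n$. Let $F$ be the largest error in the linear relations. Let $H$ be the largest error in (i) and (ii) for this constraint, minimized over the finitely many choices of the $e'_{b_i,j}$ and the sign. Both functions are continuous and semialgebraic, and we have shown that $F=0$ implies $H=0$. Since $F=O(\eps)$, Lemma~\ref{lem:loj} gives $H\le C\eps^\kappa$ with absolute constants.

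Finally, two constraints that share a bundle assign it the same vectors $e'_{b,j}$. For small $\Delta$, part (i) determines the integer vectors $e'_{b,j}-e'_{b,l}$, and shows that they have norm $\sqrt2$. So each assignment uses $h$ distinct coordinates, and the two assignments differ by a common vector $w$ with at most two nonzero entries. Choose $j$ with $e'_{b,j}$ outside the support of $w$. Then $1=\|e'_{b,j}+w\|^2=1+\|w\|^2$, so $w=0$. \qed

\begin{thebibliography}{CEMMP15}
\small
\bibitem[AFR85]{AFR85} N. Alon, P. Frankl and V. R\"odl. Geometrical realization of set systems and probabilistic communication complexity. FOCS 1985.
\bibitem[BBG18]{BBG18} S. Barman, A. Bhattacharyya and S. Ghoshal. Testing sparsity over known and unknown bases. ICML 2018. arXiv:1608.01275.
\bibitem[BCR98]{BCR98} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real Algebraic Geometry}, Section 2.6. Springer, 1998.
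\bibitem[Ben64]{Ben64} V. E. Bene\v{s}. Optimal rearrangeable multistage connecting networks. \emph{Bell System Technical Journal} 43, 1964.
\bibitem[BMP08]{BMP08} F. Bach, J. Mairal and J. Ponce. Convex sparse matrix factorizations. arXiv:0812.1869.
\bibitem[BT19]{BT19} A. Bhaskara and W. M. Tai. Approximate guarantees for dictionary learning. COLT 2019. arXiv:1905.12091.
\bibitem[CEMMP15]{CEMMP15} M. B. Cohen, S. Elder, C. Musco, C. Musco and M. Persu. Dimensionality reduction for $k$-means clustering and low rank approximation. STOC 2015.
\bibitem[CW12]{CW12} A. M. Childs and N. Wiebe. Hamiltonian simulation using linear combinations of unitary operations. \emph{Quantum Information and Computation} 12, 2012.
\bibitem[DDWY23]{DDWY23} G. Dexter, P. Drineas, D. P. Woodruff and T. Yasuda. Sketching algorithms for sparse dictionary learning: PTAS and turnstile streaming. NeurIPS 2023. arXiv:2310.19068.
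\bibitem[GGR98]{GGR98} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM} 45, 1998.
\bibitem[HM16]{HM16} E. Hazan and T. Ma. A non-generative framework and convex relaxations for unsupervised learning. NIPS 2016. arXiv:1610.01132.
\bibitem[KSV02]{KSV02} A. Kitaev, A. Shen and M. Vyalyi. \emph{Classical and Quantum Computation}. AMS, 2002.
\bibitem[KSW08]{KSW08} D. Kretschmann, D. Schlingemann and R. F. Werner. The information-disturbance tradeoff and the continuity of Stinespring's representation. \emph{IEEE Transactions on Information Theory} 54, 2008.
\bibitem[LMW24]{LMW24} A. Lombardi, F. Ma and J. Wright. A one-query lower bound for unitary synthesis and breaking quantum cryptography. STOC 2024.
\bibitem[MMMR18]{MMMR18} S. Mahabadi, K. Makarychev, Y. Makarychev and I. Razenshteyn. Nonlinear dimension reduction via outer bi-Lipschitz extensions. STOC 2018. arXiv:1811.03591.
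\bibitem[MMR19]{MMR19} K. Makarychev, Y. Makarychev and I. Razenshteyn. Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering. STOC 2019.
\bibitem[OAI26]{OAI26} OpenAI. Polynomial-time unitary synthesis from a Boolean oracle. Preprint, October 5, 2026. \texttt{github.com/openai/math}.
\bibitem[Pin94]{Pin94} I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. \emph{Annals of Probability} 22, 1994.
\bibitem[PR93]{PR93} R. Pollack and M.-F. Roy. On the number of cells defined by a set of polynomials. \emph{C. R. Acad. Sci. Paris} 316, 1993.
\bibitem[ST18]{ST18} K. Schnass and F. Teixeira. Compressed dictionary learning. arXiv:1805.00692.
\bibitem[Ver18]{Ver18} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\bibitem[War68]{War68} H. E. Warren. Lower bounds for approximation by nonlinear manifolds. \emph{Transactions of the AMS} 133, 1968.
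\bibitem[Yan26]{Yan26} L. F. Yang. Near-optimal bounds for sketching the Schatten norms. arXiv:2608.22247.
\end{thebibliography}

\end{document}
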